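\documentclass[11pt]{article}
\usepackage[top=60pt,bottom=70pt,left=75pt,right=75pt]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cs}{c_{\rm sugra}}
\newcommand{\ct}{c_{\rm trial}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\mat}[1]{[\![#1]\!]}
\newcommand{\LL}{\mathcal{L}}

\title{\bf On $c$-extremization for Type II AdS$_3$ solutions\\ and massive GK geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth compact $\mathcal N=(2,0)$ AdS$_3$ solution of Type IIA or Type IIB supergravity, with arbitrary fluxes, obeys a geometric version of $c$-extremization. The trial central charge is a quadratic form that depends only on a torus action and on the flux charges. It is stationary at the R-symmetry, where it equals the Brown--Henneaux central charge. The result persists in the presence of D8-branes and O8-planes. For massive GK geometries it extends the known extremal problem to a non-trivially fibred circle, and we solve that problem in closed form for all toric topologies. We also show that a smooth compact solution with Romans mass must have $b_1>0$. Finally, for smooth compact solutions with extended chiral supersymmetry, we prove a conjectured decomposition of the Killing vector bi-linears and determine its coefficients.
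\end{abstract}

\tableofcontents

\section{Introduction}

The exact R-symmetry of a two-dimensional $\mathcal N=(2,0)$ SCFT is fixed by 't Hooft anomalies. It has no mixed anomaly with any flavour symmetry, so it extremises a quadratic function, and the extremal value is the central charge \cite{BB}. Anomalies are insensitive to dynamics. One therefore expects the central charge of a dual AdS$_3\times$M$_7$ solution to follow from the topology of M$_7$ and the fluxes through it.

This was established in \cite{CGMS} for GK geometries \cite{GK}, the Type IIB solutions with only five-form flux. It was developed for toric geometries in \cite{GMS,HZ} and extended to F-theory in \cite{vB}. Couzens, Macpherson and Passias \cite{CMP} then gave the supersymmetry conditions for general $\mathcal N=(2,0)$ solutions of Type II supergravity. They found a massive Type IIA analogue of GK geometry, and an extremal problem for those of its members that contain a trivially fibred circle. They conjectured that every $\mathcal N=(2,0)$ AdS$_3$ solution has an extremal problem, as had also been suggested in \cite{Couzens}. Each of these constructions uses a transverse K\"ahler structure, which a general solution lacks. A version in three-dimensional gauged supergravity was given in \cite{KOC}.

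More recently, equivariant localization has produced off-shell central charges and actions for many families \cite{BGS,CFMZ,CLS1}. Equivariantly closed forms for the Page fluxes of any supersymmetric Type II background were built in \cite{CLS2}. Together with a conjectured prescription for the on-shell action, they were applied there to two classes in massive Type IIA. A fixed point formula for odd-dimensional supergravities appears in \cite{Odd}. The works \cite{GNS,Gregory} treat $\mathcal N=(2,0)$ AdS$_3$ solutions of M-theory, with applications to sphere bundles. To our knowledge the conjecture has remained open for Type II solutions with general fluxes.

Here we prove it for all smooth compact Type II solutions, and for solutions whose only sources are D8-branes and O8-planes. We define a symmetric bilinear form $k$ on a space of symmetries $V$ and show that it is topological. We then show that the R-symmetry $R$ obeys
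\begin{equation}\label{intro}
k(R,V)=\frac{\cs}{3}\,q(V)\qquad\text{for all }V\,,
\end{equation}
where $q(V)$ is the charge of the Killing spinors. No classification of the local geometry is needed, and the R-symmetry vector may have zeros. The time-like and null classes of \cite{CMP} are covered together.

Two of the ingredients have precedents. Integrals like the one defining $k$ arise when Chern--Simons levels are computed by gauging isometries in the fluxes \cite{BPT,HK,BBMW}. An integrated relation between spinor charges and symmetries underlies the generalised geometry approach to AdS$_5$ vacua \cite{APW}. The main new step is a local identity, \eqref{key} below, which ties $k$ to supersymmetry for arbitrary Type II fluxes.

We work in two-derivative supergravity. As with earlier extremal problems, we determine the central charge of a solution assuming that it exists. Other localised sources and SL$(2,\mathbb Z)$ monodromies are not treated.

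The paper is arranged as follows. Section \ref{sec:susy} recalls the supersymmetry equations and states the local identity, which is derived in appendices \ref{app:A} and \ref{app:B}. Section \ref{sec:ext} sets up the extremal problem, proves \eqref{intro} and deduces a topological obstruction. Section \ref{sec:GK} adds D8-branes and O8-planes and solves the extremal problem for toric massive GK geometries. Section \ref{sec:extended} applies the same identity to $\mathcal N=(n,0)$ supersymmetry.

\section{Supersymmetry equations}\label{sec:susy}

We use the conventions of \cite{CMP}, with upper signs for Type IIA and lower signs for Type IIB, and set $2\pi\ell_s=1$. The fields are
\begin{gather}
ds^2=e^{2A}ds^2(\text{AdS}_3)+ds^2(\text{M}_7)\,,\qquad H^{(10{\rm d})}=e^{3A}h_0\,\vol(\text{AdS}_3)+H\,,\nonumber\\
F=f+e^{3A}\vol(\text{AdS}_3)\wedge\star_7\lambda(f)\,,
\end{gather}
together with a dilaton $\Phi$. Here M$_7$ is connected, AdS$_3$ has radius $1/m>0$, and $\lambda$ multiplies a $p$-form by $(-1)^{\lfloor p/2\rfloor}$. The polyform $f$ is even in IIA and odd in IIB. Away from sources $dH=0$ and $d_Hf=0$, where $d_H=d-H\wedge$. We write
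\begin{equation}\label{BH}
H_7=e^{-2\Phi}h_0\,\vol_7\,,\qquad \cs=\frac{48\pi^2}{m}\int_{\text{M}_7}e^{A-2\Phi}\,\vol_7
\end{equation}
for the dual of the electric NS--NS flux and the Brown--Henneaux central charge \cite{BrH}.

A pair $V=(v,\tilde v)$ of a vector and a 1-form acts on polyforms. We define this action and two pairings by
\begin{equation}
V\cdot\alpha=\iota_v\alpha+\tilde v\wedge\alpha\,,\qquad \langle V,V'\rangle=\iota_v\tilde v'+\iota_{v'}\tilde v\,,\qquad(\alpha,\beta)=\big(\alpha\wedge\lambda(\beta)\big)_7\,.
\end{equation}
The last pairing is antisymmetric. For $\alpha,\beta$ of equal parity one has the elementary identities
\begin{subequations}
\begin{gather}
\{V\cdot\,,V'\cdot\}=\langle V,V'\rangle\,,\qquad\{d_H,V\cdot\}=\LL_v+(d\tilde v-\iota_vH)\wedge\,,\label{cartan}\\
(V\cdot\alpha,\beta)=(\alpha,V\cdot\beta)\,,\qquad(\alpha,d_H\beta)-(\beta,d_H\alpha)=d\big(\alpha\wedge\lambda(\beta)\big)_6\,.\label{parts}
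\end{gather}
\end{subequations}

An $\mathcal N=(2,0)$ solution has Majorana spinors $\chi^I=(\chi_1^I,\chi_2^I)$, $I=1,2$, on M$_7$. They can be normalised so that
\begin{equation}\label{norm}
\chi_i^{I\,T}\chi_i^J=a_i\,\delta^{IJ}\,,\qquad a_1+a_2=2e^A\,.
\end{equation}
Their antisymmetric bi-linears are a pair $V_\xi=(\xi,\tilde\xi)$ and a polyform $\alpha_\xi$ with the parity of $f$. These are defined in \eqref{bilinears}. In the notation of \cite{CMP}, $\alpha_\xi=8e^{A-\Phi}\Psi^{(2)}_\pm$. We take from section 2 and appendix B of \cite{CMP} that $\xi$ preserves all bosonic fields, that $\LL_\xi$ rotates $\chi^1$ and $\chi^2$ into each other, and that
\begin{equation}\label{known}
d\tilde\xi=\iota_\xi H\,,\qquad d_H\alpha_\xi=V_\xi\cdot f\,.
\end{equation}

We need one further relation, which involves a second symmetry. Let $v$ be any Killing vector and $\tilde v$ any 1-form with $d\tilde v=\iota_vH$. In appendix \ref{app:B} we show that
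\begin{equation}\label{key}
(\alpha_\xi,V\cdot f)+\langle V_\xi,V\rangle H_7=\Big[-2e^{-2\Phi}\sum_{i=1}^2\big(\chi_i^{1\,T}\LL_v\chi_i^2-\chi_i^{2\,T}\LL_v\chi_i^1\big)+\nabla_a\mathcal J^a\Big]\vol_7\,,
\end{equation}
where
\begin{equation}\label{current}
\mathcal J^a=e^{-2\Phi}\big(B_1^{ab}(v+\tilde v)_b+B_2^{ab}(v-\tilde v)_b\big)\,,\qquad B_i^{ab}=\chi_i^{1\,T}\gamma^{ab}\chi_i^2\,.
\end{equation}
For $V=V_\xi$ the left-hand side can also be evaluated algebraically, giving
\begin{equation}\label{RR}
(\alpha_\xi,V_\xi\cdot f)+\langle V_\xi,V_\xi\rangle H_7=-16\,m\,e^{A-2\Phi}\,\vol_7\,.
\end{equation}
This is a form of the pairing constraint of \cite{CMP}.

\section{The extremal problem}\label{sec:ext}

\subsection{The trial central charge}\label{sec:trial}

The off-shell data are a closed oriented manifold M$_7$, an action of a torus $T$ with Lie algebra $\mathfrak t$, and $T$-invariant forms $(H,f,H_7)$ with $dH=d_Hf=0$. No metric is involved. All forms in this section are $T$-invariant. By averaging, an invariant exact form has an invariant primitive.

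We call $V=(v,\tilde v)$, with $v\in\mathfrak t$, \emph{admissible} if
\begin{equation}\label{adm}
d\tilde v=\iota_vH\,,\qquad V\cdot f=d_H\alpha\quad\text{for some polyform }\alpha\,.
\end{equation}
For admissible $V,V'$ we define
\begin{equation}\label{k}
k(V,V')=-4\pi^2\int_{\text{M}_7}\Big[(\alpha,V'\cdot f)+\langle V,V'\rangle H_7\Big]\,,\qquad \ct(V)=3\,k(V,V)\,.
\end{equation}
The first term in the integrand is $(\alpha,d_H\alpha')$, so $k$ is symmetric by \eqref{parts}. As written it does not involve $\alpha'$, so by symmetry it does not depend on the choice of $\alpha$ either.

For an invariant function $u$, the pair $(0,du)$ is admissible with $\alpha=uf$. It is orthogonal to every $V'$, since $\iota_{v'}du=0$ and $(f,V'\cdot f)=(V'\cdot f,f)=-(f,V'\cdot f)$. Hence $k$ is defined on the space $\mathcal W$ of admissible pairs modulo those of the form $(0,du)$. This is a vector space of dimension at most $\dim T+b_1(\text{M}_7)$.

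\subsection{Dependence on the fluxes}\label{sec:top}

The function $\langle V,V'\rangle$ is constant, because
\begin{equation}
d\langle V,V'\rangle=-\iota_v\iota_{v'}H-\iota_{v'}\iota_vH=0\,.
\end{equation}
Moreover, \eqref{cartan} and \eqref{adm} give
\begin{equation}\label{dich}
\langle V,V'\rangle f=-d_H\big(V\cdot\alpha'+V'\cdot\alpha\big)\,.
\end{equation}

We now vary the fluxes within their classes. First let $H\to H+db$ and $f\to e^b\wedge f$. Then \eqref{adm} is preserved by $\tilde v\to\tilde v-\iota_vb$ and $\alpha\to e^b\wedge\alpha$. Both pairings in \eqref{k} are unchanged pointwise.

Next let $f\to f+d_HC$. The same pairs $V$ are admissible, with $\alpha\to\alpha-V\cdot C$. We claim that
\begin{equation}\label{shift}
\int\big(\alpha-V\cdot C,\,V'\cdot(f+d_HC)\big)=\int(\alpha,V'\cdot f)-\langle V,V'\rangle\int\big(C,f+\tfrac12d_HC\big)\,.
\end{equation}
The two terms linear in $C$ are $-\int(C,V\cdot V'\cdot f)$ and
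\begin{equation}
\int(\alpha,V'\cdot d_HC)=-\int\big(\alpha,d_H(V'\cdot C)\big)=-\int(C,V'\cdot V\cdot f)\,.
\end{equation}
The quadratic term is $-\int(C,V\cdot V'\cdot d_HC)=\int\big(V\cdot C,d_H(V'\cdot C)\big)$, which is symmetric in $V$ and $V'$. The first identity in \eqref{cartan} then gives \eqref{shift}.

There are two cases.
\begin{enumerate}
\item If $f$ is not $d_H$-exact, then \eqref{dich} forces $\langle V,V'\rangle=0$ on $\mathcal W$. The form $H_7$ drops out. By \eqref{shift}, $k$ depends only on the class of $H$ and the twisted cohomology class of $f$.
\item If $f=d_HC$, we apply \eqref{shift} starting from zero R--R flux and find
\begin{equation}\label{F1}
k(V,V')=4\pi^2N_1\,\langle V,V'\rangle\,,\qquad N_1=\int_{\text{M}_7}\Big[\tfrac12(C,f)-H_7\Big]\,.
\end{equation}
The number $N_1$ is the Page charge of fundamental strings. By \eqref{parts} it is independent of the choice of $C$.
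\end{enumerate}
In both cases $\mathcal W$ and $k$ are determined by the torus action and the charges. They can be computed with any convenient invariant representatives of the fluxes.

\subsection{Extremisation}\label{sec:main}

Now take a smooth $\mathcal N=(2,0)$ solution with M$_7$ closed. Let $T$ be any torus of symmetries of the solution such that $\xi\in\mathfrak t$ and $\mathfrak t$ preserves the span of $\chi^1,\chi^2$. The closure of the flow of $\xi$ is one such torus. If the chiral supersymmetry is exactly $(2,0)$, then any maximal torus containing this flow is another.

Since $\LL_v$ preserves \eqref{norm}, there is a linear function $q$ on $\mathfrak t$ with
\begin{equation}\label{q}
\LL_v\chi^I=-q(v)\,\epsilon^{IJ}\chi^J\,.
\end{equation}
We set $q(V)=q(v)$. The function $q$ is a weight of $T$ or of a double cover, so it is discrete data. It plays the role of the charge of the holomorphic volume form in \cite{CGMS,CMP}.

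\medskip
\noindent{\bf Main result.} \emph{The pair $R=V_\xi/2m$ is admissible, has $q(R)=1$, and satisfies}
\begin{equation}\label{main}
k(R,V)=\frac{\cs}{3}\,q(V)\qquad\text{\emph{for all} }V\in\mathcal W\,.
\end{equation}
\emph{Consequently $R$ is a critical point of $\ct$ on the hyperplane $q=1$. At every critical point on this hyperplane $\ct=\cs$. Any two critical points differ by an element of the kernel of $k$.}
\medskip

To prove this, note that $\tilde\xi$ and $\alpha_\xi$ are $T$-invariant, as they are antisymmetric in the doublet indices. So $R$ is admissible by \eqref{known}. By \eqref{norm} and \eqref{q}, the sum over $i$ in \eqref{key} equals $4q(v)e^A$. Integrating \eqref{key} gives
\begin{equation}
k(V_\xi,V)=32\pi^2q(v)\int_{\text{M}_7}e^{A-2\Phi}\vol_7=\frac{2m}{3}\,\cs\,q(v)\,,
\end{equation}
which is \eqref{main}. Integrating \eqref{RR} gives $k(R,R)=\cs/3$, and so $q(R)=1$.

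A point $V_*$ with $q(V_*)=1$ is critical exactly when $k(V_*,\cdot)=\mu\,q$ for some $\mu$, and then $\mu=k(V_*,V_*)$. Thus $R$ is critical. For any critical point, symmetry of $k$ gives
\begin{equation}
\mu=k(V_*,R)=k(R,V_*)=\cs/3\,.
\end{equation}
Hence $\ct(V_*)=\cs$ and $k(V_*-R,\cdot)=0$. This completes the proof. The same argument applies on any linear subspace of $\mathcal W$ that contains $R$.

Two familiar cases illustrate the result. For Type IIB GK geometries $\alpha_\xi$ is proportional to $\eta\wedge J$. Then $k(R,R)$ is proportional to the supersymmetric action $\int\eta\wedge\rho\wedge J^2$ of \cite{CGMS}. For AdS$_3\times S^3\times\mathbb T^4$ with $N_5$ units of $H$, the Hopf vector of period $2\pi$ has $\iota_v\tilde v=N_5/4\pi^2$ for a suitable orientation. Then \eqref{F1} gives $\cs=6N_1N_5$.

\subsection{A topological obstruction}

Since $\cs>0$, a solution can exist only if $k\neq0$. Suppose that $b_1(\text{M}_7)=0$ and that $H$ is exact. By section \ref{sec:top} we may compute $k$ with $H=0$. Then $\tilde v$ is exact and may be set to zero, and each $f_p$ may be replaced by any cohomologous form.

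In Type IIA, Poincar\'e duality gives $H^6(\text{M}_7,\mathbb R)=0$, so we may take $f_6=0$. Then $V\cdot f$ has degree at most three, and $\alpha$ can be chosen of degree at most two. Hence $k=0$, whatever the torus action. A non-zero Romans mass makes $H$ exact through $df_2=f_0H$, so we obtain the following.

\medskip
\noindent\emph{A smooth compact Type IIA AdS$_3$ solution with at least $\mathcal N=(2,0)$ supersymmetry has $b_1(\text{M}_7)>0$ or $[H]\neq0$. If $f_0\neq0$ it has $b_1(\text{M}_7)>0$, and in particular it is not simply connected.}
\medskip

In Type IIB, under the same assumptions, counting degrees gives $k=0$ unless $[f_5]\neq0$ or both $[f_3]$ and $[f_7]$ are non-zero. In neither theory can M$_7$ be a rational homology sphere.

\section{Massive GK geometries}\label{sec:GK}

\subsection{Including D8-branes and O8-planes}\label{sec:walls}

Consider Type IIA with non-zero Romans mass somewhere, which forces $h_0=0$ \cite{CMP}. Let M$_7$ be compact with boundary, and let finitely many disjoint $T$-invariant walls cut it into chambers. The source-free equations hold in each chamber. We assume the usual behaviour at the sources.
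\begin{enumerate}
\item At a wall, which is a stack of D8-branes, the fields are smooth from either side. The metric, $A$, $\Phi$ and the spinors are continuous.
\item At a boundary $\hat y=0$, which is an O8-plane,
\begin{equation}\label{O8}
e^{2A}\sim\hat y^{-1/2}\,,\qquad e^{-2\Phi}\sim\hat y^{5/2}\,,\qquad ds^2(\text{M}_7)\sim\hat y^{1/2}d\hat y^2+\hat y^{-1/2}ds^2_6\,.
\end{equation}
The forms $H,f,\tilde\xi,\alpha_\xi$ extend smoothly to $\hat y=0$. The pull-backs of $\tilde\xi$ and of the 2-form and 6-form parts of $\alpha_\xi$ vanish there, as the orientifold projection requires.
\end{enumerate}
We impose the same conditions on an admissible pair. That is, $\tilde v$ and $\alpha$ are smooth on each closed chamber, their pull-backs to a wall agree from both sides, and $\tilde v,\alpha_2,\alpha_6$ pull back to zero on the boundary. The trivial pairs $(0,du)$ are those with $u$ vanishing on the walls and the boundary.

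Section \ref{sec:ext} used two kinds of integration by parts, and both remain valid. The first has boundary term $(\alpha\wedge\lambda(\alpha'))_6$. This cancels across each wall. It vanishes on the boundary because each of its terms contains a 2-form or a 6-form factor. So $k$ is symmetric and independent of $\alpha$.

The argument of section \ref{sec:top} also goes through, provided $b$ and $C$ have matching pull-backs at the walls, and $b$ and $C_3$ pull back to zero on the boundary. These conditions ensure that $e^b\wedge\alpha$ and $V\cdot C$ obey the conditions on $\alpha$. Here $\langle V,V'\rangle=0$, by the 0-form part of \eqref{dich}.

The second boundary term is the flux of $\mathcal J$. As $B_i^{ab}$ is antisymmetric, the normal component of $\mathcal J$ involves only the tangential parts of $v\pm\tilde v$. It is therefore continuous across a wall. Near an O8-plane, in an orthonormal frame, $B_i^{ab}$ and the tangential parts of $v\pm\tilde v$ are $O(\hat y^{-1/4})$. The area element is $O(\hat y^{-3/2})$. The flux is then of order
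\begin{equation}
\hat y^{\frac52-\frac14-\frac14-\frac32}=\hat y^{\frac12}\longrightarrow0\,.
\end{equation}
Hence the main result holds for these solutions as well.

\subsection{The trial central charge}

The massive GK geometries of section 5.1 of \cite{CMP} have M$_7=I\times X_6$ for an interval $I$. With $L=1/m$ they read
\begin{align}
ds^2&=\frac{L^2e^{-B/2}}{\sqrt{h_8}}\Big[ds^2(\text{AdS}_3)^{\rm unit}+\eta^2+D\varphi^2+e^B\big(ds^2(\mathcal B_4)+h_8\,d\hat y^2\big)\Big]\,,\nonumber\\
e^{-2\Phi}&=h_8^{5/2}e^{B/2}\,,\qquad\eta=\tfrac12(d\psi+P)\,,\qquad D\varphi=d\varphi+t_1\Sigma\,.\label{mGK}
\end{align}
The transverse metric $ds^2(\mathcal B_4)$ is K\"ahler, with K\"ahler form $J$, Ricci form $\rho=dP$ and scalar curvature $8e^B$. It solves a fourth-order master equation sourced by the primitive $(1,1)$-form $t_1d\Sigma$. The function $h_8(\hat y)$ is continuous, piecewise linear, and vanishes at both ends of $I$. The extremal problem of \cite{CMP} requires $t_1=0$. We keep $t_1$ arbitrary.

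The fluxes have $H=f_2=0$ and $Lf_0=h_8'$, while $f_6$ is a top form on $X_6$. The remaining flux is
\begin{equation}
f_4=dy\wedge\omega\,,\qquad dy=\frac{h_8\,d\hat y}{Y}\,,\qquad Y=\int_Ih_8\,d\hat y\,,
\end{equation}
for a closed 3-form $\omega$ on $X_6$. The periods of $\omega$ are the total fluxes through $I$ times a three-cycle. We orient $X_6$ so that $dy\wedge\vol(X_6)$ is positive, and set $N=\int_{X_6}f_6$, which is non-zero.

Substituting \eqref{mGK} into the bi-spinors of section 3 of \cite{CMP} gives $\tilde\xi=0$ and, up to an overall sign,
\begin{equation}
\alpha_\xi=2\eta\wedge\Big(L^2h_8\,d\hat y-L^4D\varphi\wedge J-\tfrac12L^6e^Bd\hat y\wedge J\wedge J\Big)\,.
\end{equation}
So the assumptions of section \ref{sec:walls} hold. Since $\tilde\xi=0$, we may restrict to the subspace of pairs $(v,0)$. Such a pair is admissible exactly when
\begin{equation}\label{admGK}
\iota_v\omega=d\beta\,,\qquad\iota_vf_6=d\beta_4\qquad\text{on }X_6\,.
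\end{equation}
If these hold, we can take $\alpha=dy\wedge\beta+\beta_4$. Conversely, integrating $d\alpha_2=\iota_vf_4$ along $I$ and using the boundary condition on $\alpha_2$ gives the first equation. Restricting $d\alpha_4=\iota_vf_6$ to a slice gives the second.

We have $(\alpha,\iota_vf)=dy\wedge(\beta\wedge d\beta_4+\beta_4\wedge d\beta)$, and the two terms have equal integrals. Also $\beta\wedge\iota_vf_6=(\iota_v\beta)f_6$, and $\iota_v\beta$ is constant because $d\iota_v\beta=-\iota_v\iota_v\omega=0$. Therefore
\begin{equation}\label{cGK}
\ct(v)=-24\pi^2N\,\iota_v\beta\,.
\end{equation}
The constant $\iota_v\beta$ is the familiar obstruction to gauging a Wess--Zumino term \cite{HS}.

For $t_1=0$ one has $X_6=Y_5\times S^1$, and \eqref{cGK} reproduces the off-shell function of \cite{CMP}. To see this, take $Y_5$ toric with $b_1(Y_5)=0$. Let $v$ be one of the trial vectors used there, with $\iota_v\eta=1$ and $d\eta=\rho/2$. The constraint $\int\eta\wedge\rho\wedge\rho=0$ says that $\rho\wedge\rho=d\varsigma$ for a basic form $\varsigma$. The flux conditions say that $\omega$ is cohomologous to $-s(\eta\wedge\rho-\frac12\varsigma)$. Here $s$ is the ratio of a total four-form flux to the corresponding integral of $\eta\wedge\rho$. Then $\beta=-2s\eta$ and $\ct=48\pi^2Ns$, which is the expression in section 5.2 of \cite{CMP}.

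\subsection{Solution in the toric case}

Let $X_6$ be smooth, with a locally standard action of $T=\text{U}(1)^4$ whose orbit space is a polygon with $d$ edges. On edge $a$ a circle shrinks. We call its generator $v_a$, normalised to have period $2\pi$. Where $v_a$ vanishes, $\LL_{v_a}$ acts on spinors as a rotation generator with square $-\frac14$. So $q(v_a)=\pm\frac12$, and we fix the sign of $v_a$ by $q(v_a)=\frac12$.

An arc joining edges $a$ and $b$ sweeps out a three-cycle under the circles generated by $v_a$ and $v_b$. The flux of $\omega$ through this cycle is
\begin{equation}
M_{ab}=4\pi^2\int_{\text{edge }b}^{\text{edge }a}\iota_{v_b}\iota_{v_a}\omega\,.
\end{equation}
The matrix $M$ is symmetric, and $M_{ab}=0$ when the edges coincide or meet. We now express the whole problem in terms of $M$ and $N$.

We use two facts about the action.
\begin{enumerate}
\item[(i)] A closed $T$-basic form of positive degree has a basic primitive. This is because basic cohomology equals the cohomology of the orbit space \cite{Koszul}.
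\item[(ii)] Let $g$ be a smooth invariant $\mathfrak t^*$-valued function with $g(v_a)=0$ on edge $a$, for each $a$. Then there is a smooth invariant 1-form $\theta$ with $\iota_u\theta=g(u)$ for all $u\in\mathfrak t$. Locally one takes $\sum_ig(\partial_{\phi_i})d\phi_i$ in adapted angles. This is smooth because $g(v_a)$ is divisible by the squared radius of the shrinking circle. One then glues with an invariant partition of unity.
\end{enumerate}

Consider the second condition in \eqref{admGK}. By Poincar\'e duality it holds exactly when the constant $\iota_v\theta$ vanishes for every closed invariant 1-form $\theta$. Each $v_a$ has this property, since it has zeros. By (ii) and (i), every linear function on $\mathfrak t$ that kills all the $v_a$ arises from such a $\theta$. So the condition is that
\begin{equation}
v=\sum_{a=1}^d\Delta_av_a\,,\qquad\text{and then}\qquad q(v)=\frac12\sum_a\Delta_a\,.
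\end{equation}
The vector $\Delta$ is defined modulo the space of relations $\mathcal Q=\{Q\in\mathbb R^d:\sum_aQ_av_a=0\}$.

Now consider the first condition. The contraction of $\omega$ with three elements of $\mathfrak t$ is constant, and it vanishes if one of them is some $v_a$. The $v_a$ span a subspace of codimension at most two, so all such contractions vanish. By (i) there is then an invariant function $G$, valued in $\Lambda^2\mathfrak t^*$, with
\begin{equation}
4\pi^2\,\iota_{u'}\iota_u\omega=dG(u,u')\,.
\end{equation}
On edge $a$ the covector $\mu_a=G(v_a,\cdot)$ is constant, and $M_{ab}=\mu_a(v_b)+\mu_b(v_a)$.

If $\iota_v\omega=d\beta$, then for some constant $\nu\in\mathfrak t^*$
\begin{equation}\label{nu}
4\pi^2\,\iota_u\beta=-G(v,u)-\nu(u)\,,\qquad\nu(v_a)=\mu_a(v)\,.
\end{equation}
The second equation holds because $\iota_{v_a}\beta=0$ on edge $a$. Conversely, suppose a covector $\nu$ with $\nu(v_a)=\mu_a(v)$ exists. Then (ii) gives a 1-form $\beta_0$ obeying \eqref{nu}. The form $\iota_v\omega-d\beta_0$ is closed and basic, hence exact.

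Such a $\nu$ exists exactly when $\sum_aQ_a\mu_a(v)=0$ for all $Q\in\mathcal Q$, and this sum equals $Q^TM\Delta$. Also $-4\pi^2\iota_v\beta=\nu(v)=\frac12\Delta^TM\Delta$. The trial central charge \eqref{cGK} and its domain are therefore
\begin{equation}\label{toric}
\ct=6N\sum_{a<b}M_{ab}\Delta_a\Delta_b\,,\qquad Q^TM\Delta=0\quad\text{for all }Q\in\mathcal Q\,.
\end{equation}
Admissibility is just stationarity along the baryonic directions $\mathcal Q$. This parallels the role of those directions in \cite{HZ}.

Let $\Delta$ represent the R-symmetry, and write $\mathbf 1=(1,\dots,1)$. Equation \eqref{main} says that $M\Delta-\frac{\cs}{6N}\mathbf 1$ is orthogonal to $(M\mathcal Q)^\perp$, so it lies in $M\mathcal Q$. After shifting $\Delta$ by an element of $\mathcal Q$ we have
\begin{equation}
M\Delta=\frac{\cs}{6N}\,\mathbf 1\,,\qquad\sum_a\Delta_a=2\,.
\end{equation}
So a supergravity solution can exist only if $Mx=\mathbf 1$ is solvable. Contracting the first equation with any solution $x$ gives
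\begin{equation}\label{closed}
\cs=\frac{12N}{\sum_ax_a}\,,\qquad\sum_bM_{ab}\,x_b=1\,.
\end{equation}
This holds for every $d$ and every $t_1$. In particular, $\cs$ is rational when the fluxes are integers.

For $d=4$ the only entries are $M_{13}$ and $M_{24}$, and
\begin{equation}\label{d4}
\cs=6N\,\frac{M_{13}M_{24}}{M_{13}+M_{24}}\,.
\end{equation}
This covers both $X_6=S^2\times S^3\times S^1$ and $X_6=S^3\times S^3$. An agreement of central charges between these two topologies was observed for explicit Type IIB solutions in \cite{DGS}.

We can check \eqref{d4} directly in a case with $t_1\neq0$. Take $\mathcal B_4=S^2\times S^2$ as in section 4.2.1 of \cite{CMP}, scaled so that $e^B=1$. With suitable periods, $X_6$ is a product of round three-spheres whose radii obey $r_1^{-2}+r_2^{-2}=1$, a geometry of the type studied in \cite{Mac}. Integrating the fluxes gives
\begin{equation}
N=2L^5\,\text{Vol}(X_6)\,,\qquad M_{13}=4\pi^2L^3Yr_1^2\,,\qquad M_{24}=4\pi^2L^3Yr_2^2\,.
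\end{equation}
Then \eqref{d4} gives $48\pi^2L^8\,Y\,\text{Vol}(X_6)$. This equals the integral \eqref{BH} evaluated on \eqref{mGK}.

\section{Extended chiral supersymmetry}\label{sec:extended}

Take a smooth solution with M$_7$ closed and exactly $\mathcal N=(n,0)$ chiral supersymmetry, $n\geq2$. Its spinors $\chi^I$ can be normalised as in \eqref{norm}. Each pair of them defines $V^{IJ}=(\xi^{IJ},\tilde\xi^{IJ})$. A symmetry $v$ acts as $\LL_v\chi^I=t(v)^{IJ}\chi^J$, with $t(v)$ antisymmetric. It was conjectured in \cite{CMP} that
\begin{equation}\label{conj}
\xi^{IJ}=-8m\sum_ac^a\,T_a^{IJ}K_a+\xi_0^{IJ}\,,\qquad\LL_{\xi_0^{IJ}}\chi^K=0\,.
\end{equation}
Here the $K_a$ generate the R-symmetry, the $c^a$ are constants, and $T_a=t(K_a)$ is normalised by $\text{Tr}(T_aT_b)=-\frac n4\delta_{ab}$. The possible superalgebras were classified in \cite{BGGP}, but we will not need that classification.

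Let $\mathcal U$ be the span of the $V^{IJ}$. Its elements obey \eqref{adm}. The symmetry of \eqref{k} did not use the torus, so $k$ is a symmetric form on $\mathcal U$. The identity \eqref{key} did not use it either. Integrating \eqref{key} for the pair $(\chi^I,\chi^J)$ gives
\begin{equation}\label{mainIJ}
k(V^{IJ},V)=-\frac{2m}{3}\,\cs\,t(v)^{IJ}\,.
\end{equation}
So the kernel of $k$ on $\mathcal U$ is exactly the kernel of $t$. Thus $k$ descends to a non-degenerate form on the R-symmetry algebra $\mathfrak g=t(\mathcal U)$. This form is invariant, because the $\xi^{IJ}$ preserve all the fields.

The $\xi^{IJ}$ are rotated into each other by any symmetry, so they span a compact Lie algebra. This splits into the kernel of $t$ and an ideal isomorphic to $\mathfrak g$. In that ideal choose a basis $K_a$ with the stated trace normalisation in which $k$ is diagonal, with entries $k_a\neq0$. Expanding $\xi^{IJ}$ in this basis and using \eqref{mainIJ} proves \eqref{conj}, with
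\begin{equation}
c^a=\frac{\cs}{12\,k_a}\,.
\end{equation}

By \eqref{RR} and \eqref{mainIJ}, $t(\xi^{IJ})^{IJ}=-2m$ for each $I\neq J$. Hence $4\sum_ac^a(T_a^{IJ})^2=1$. Summing over $I\neq J$ gives
\begin{equation}
\sum_ac^a=n-1\,,\qquad\cs=\frac{12(n-1)}{\sum_ak_a^{-1}}\,.
\end{equation}
If $\mathfrak g$ is simple, invariance makes all the $k_a$ equal, so $c^a=(n-1)/\dim\mathfrak g$. For small $\mathcal N=(4,0)$ this gives $c^a=1$, the value expected in \cite{CMP}. In the same normalisation it gives $2/n$ for $\mathfrak{osp}(n|2)$ with $\mathfrak{so}(n)$ simple, $1/3$ for $\mathfrak f(4)$ and $3/7$ for $\mathfrak g(3)$. For large $\mathcal N=(4,0)$, write $k_a=k^\pm/2$ on the two $\mathfrak{su}(2)$ factors. We then recover $\cs=6k^+k^-/(k^++k^-)$.

\appendix

\section{Spinors and bi-linears on M$_7$}\label{app:A}

We start from the Type II supersymmetry equations in the conventions of \cite{Tom}, with forms acting by Clifford multiplication:
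\begin{align}
\big(\nabla_M-\tfrac14H^{(10{\rm d})}_M\big)\epsilon_1+\tfrac{e^\Phi}{16}F\,\Gamma_M\epsilon_2&=0\,,&\big(\Gamma^M\nabla_M-\tfrac14H^{(10{\rm d})}-d\Phi\big)\epsilon_1&=0\,,\nonumber\\
\big(\nabla_M+\tfrac14H^{(10{\rm d})}_M\big)\epsilon_2\pm\tfrac{e^\Phi}{16}\lambda(F)\Gamma_M\epsilon_1&=0\,,&\big(\Gamma^M\nabla_M+\tfrac14H^{(10{\rm d})}-d\Phi\big)\epsilon_2&=0\,.\label{10d}
\end{align}
Self-duality allows $F$ to be replaced by $2f$ in these equations. Following \cite{CMP}, we take
\begin{gather}
\Gamma_\mu=e^A\gamma^{(3)}_\mu\otimes\sigma_3\otimes1\,,\qquad\Gamma_a=1\otimes\sigma_1\otimes\gamma_a\,,\qquad\nabla_\mu\zeta=\tfrac m2\gamma^{(3)}_\mu\zeta\,,\nonumber\\
\epsilon_1=\zeta\otimes\theta_+\otimes\chi_1\,,\qquad\epsilon_2=\zeta\otimes\theta_\mp\otimes\chi_2\,,
\end{gather}
where $\sigma_3\theta_\pm=\theta_\mp$ and $\sigma_1\theta_\pm=\mp i\theta_\mp$. In flat indices $\Gamma^{012}=-\sigma_3$. We choose the $\gamma_a$ imaginary and antisymmetric, so Majorana spinors are real. The orientation is fixed by $i\gamma_{1\dots7}=1$.

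Define the real antisymmetric matrices
\begin{equation}
\tau_a=-i\gamma_a\,,\qquad\ttau_a=\pm i\gamma_a\,,\qquad H_a=\tfrac12H_{abc}\gamma^{bc}\,,
\end{equation}
and write $\tau(v)=v^a\tau_a$. For an even polyform $\alpha$, let $\mat\alpha$ be its image under $e^{a_1\dots a_p}\mapsto\gamma^{a_1\dots a_p}$. For an odd polyform, let $\mat\alpha$ be $i$ times that image. Each map is an isomorphism onto real $8\times8$ matrices. Finally, set
\begin{equation}
\FF=\mat f\,,\qquad m_{1}=me^{-A}+\tfrac12h_0\,,\qquad \nabla^{(1)}_a=\nabla_a-\tfrac14H_a\,,\qquad D_1=\tau^a\nabla_a+\tfrac1{24}H_{abc}\tau^{abc}\,.
\end{equation}

Along AdS$_3$ one has $\nabla_\mu\epsilon=\frac12\Gamma_\mu(me^{-A}\sigma_3+\sigma_1\gamma^a\partial_aA)\epsilon$. The first line of \eqref{10d} then becomes (compare \cite{DLPPT,MT})
\begin{subequations}\label{KSE}
\begin{align}
\big(m_1+\tau(dA)\big)\chi_1&=-\tfrac14e^\Phi\,\FF\chi_2\,,\label{Ka}\\
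\nabla^{(1)}_a\chi_1&=-\tfrac18e^\Phi\,\FF\ttau_a\chi_2\,,\label{Kb}\\
D_1\chi_1&=\big(\tau(d\Phi)+\tfrac12h_0\big)\chi_1+\tfrac38e^\Phi\,\FF\chi_2\,.\label{Kc}
\end{align}
\end{subequations}
In \eqref{Kc} we used \eqref{Ka} to eliminate $m$ and $dA$. In both theories, the second line of \eqref{10d} gives the image of \eqref{KSE} under the exchange
\begin{equation}\label{swap}
\chi_1\leftrightarrow\chi_2\,,\qquad\tau\leftrightarrow\ttau\,,\qquad\FF\to\FF^T\,,\qquad(H,h_0)\to(-H,-h_0)\,.
\end{equation}
This exchange also defines $m_2$, $\nabla^{(2)}$ and $D_2$.

The bi-linears of the main text are
\begin{gather}
w_a=\chi_1^{1\,T}\tau_a\chi_1^2\,,\qquad\tilde w_a=\chi_2^{1\,T}\ttau_a\chi_2^2\,,\qquad\Pi=\chi_1^1\chi_2^{2\,T}-\chi_1^2\chi_2^{1\,T}\,,\nonumber\\
\xi=w+\tilde w\,,\qquad\tilde\xi=w-\tilde w\,,\qquad\mat{\alpha_\xi}=8e^{-\Phi}\,\Pi\,.\label{bilinears}
\end{gather}
For a matrix $X$ we write $\Pi[X]=\text{tr}(\Pi^TX)=\chi_1^{1\,T}X\chi_2^2-\chi_1^{2\,T}X\chi_2^1$.

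Let $\alpha$ have the parity of $f$, let $\beta$ have the opposite parity, and put $v^\pm=v\pm\tilde v$. Left multiplication by $\gamma^a$ acts on $p$-forms as $e^a\wedge+\iota^a$, and right multiplication acts as $(-1)^p(e^a\wedge-\iota^a)$. Together with $\text{tr}\,\gamma_{1\dots7}=-8i$, this gives
\begin{equation}\label{dict}
\mat{V\cdot\alpha}=\mp\tfrac12\big(\tau(v^+)\mat\alpha+\mat\alpha\ttau(v^-)\big)\,,\qquad\text{tr}\big(\mat\alpha^T\mat\beta\big)\vol_7=\mp8\,(\alpha,\beta)\,.
\end{equation}
In particular, in both theories,
\begin{equation}\label{pairing}
(\alpha_\xi,V\cdot f)=\tfrac12e^{-\Phi}\,\Pi\big[\tau(v^+)\FF+\FF\ttau(v^-)\big]\vol_7\,.
\end{equation}

Our argument depends on the signs and factors in \eqref{known}, so we verify them in these conventions. Equation \eqref{Kb} and its image give
\begin{equation}
\nabla_aw_b=\tfrac12H_{abc}w^c-\tfrac18e^\Phi\Pi[\tau_b\FF\ttau_a]\,,\qquad\nabla_a\tilde w_b=-\tfrac12H_{abc}\tilde w^c+\tfrac18e^\Phi\Pi[\tau_a\FF\ttau_b]\,.
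\end{equation}
Hence $\xi$ is Killing and $d\tilde\xi=\iota_\xi H$. Next, if $\mat\alpha=\chi_1\chi_2^T$, the same multiplication rules give
\begin{equation}
\mp2\mat{d_H\alpha}=(D_1\chi_1)\chi_2^T+\tau^a\chi_1(\nabla^{(2)}_a\chi_2)^T-(\nabla^{(1)}_a\chi_1)\chi_2^T\ttau^a+\chi_1(D_2\chi_2)^T\,.
\end{equation}
Insert \eqref{KSE} and its image, and write $Y_i=\chi_i^1\chi_i^{2\,T}-\chi_i^2\chi_i^{1\,T}$. The terms in $h_0$ and $d\Phi$ cancel, leaving
\begin{equation}
\mp2\mat{d_H\alpha_\xi}=(3Y_1+\tau^aY_1\tau_a)\FF+\FF(3Y_2+\ttau^aY_2\ttau_a)\,.
\end{equation}
The antisymmetric matrix $Y_1$ is $\frac14\tau(w)$ plus a combination of the $\tau_{bc}$, and similarly for $Y_2$. Since $\tau^a\tau_b\tau_a=5\tau_b$ and $\tau^a\tau_{bc}\tau_a=-3\tau_{bc}$, the right-hand side is $2\tau(w)\FF+2\FF\ttau(\tilde w)$. By \eqref{dict} this is $\mp2\mat{V_\xi\cdot f}$, as required.

\section{Detailed derivation of the local identity}\label{app:B}

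The spinorial Lie derivative is $\LL_v=v^a\nabla_a+\frac14\nabla_av_b\gamma^{ab}$. The condition $d\tilde v=\iota_vH$ gives $\nabla_a\tilde v_b\gamma^{ab}=v^aH_a$, so
\begin{equation}
\LL_v\chi_1=v^a\nabla^{(1)}_a\chi_1+\tfrac14\nabla_av^+_b\gamma^{ab}\chi_1\,.
\end{equation}
Define $S_i=\chi_i^{1\,T}\LL_v\chi_i^2-\chi_i^{2\,T}\LL_v\chi_i^1$. Using \eqref{Kb},
\begin{equation}\label{S1}
S_1=-\tfrac18e^\Phi\,\Pi[\FF\ttau(v)]+\tfrac12B_1^{ab}\nabla_av_b^+\,.
\end{equation}

To move the derivative off $v^+$ we need
\begin{equation}\label{divB0}
\nabla_aB_1^{ab}=\chi_1^{1\,T}\gamma^{ab}\nabla_a\chi_1^2-\chi_1^{2\,T}\gamma^{ab}\nabla_a\chi_1^1\,.
\end{equation}
From $\gamma^{ab}=\tau^b\tau^a+\delta^{ab}$ we obtain
\begin{equation}
\gamma^{ab}\nabla_a=\tau^bD_1+\nabla^{(1)b}-\tfrac1{24}H_{cde}\tau^{bcde}\,.
\end{equation}
The matrices $\tau^{bcde}$ are symmetric, so the last term drops out of \eqref{divB0}. Now insert \eqref{Kb} and \eqref{Kc}. The term $\tau^b\tau(d\Phi)$ contributes $2B_1^{ab}\partial_a\Phi$, and we find
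\begin{equation}\label{divB}
e^{2\Phi}\nabla_a\big(e^{-2\Phi}B_1^{ab}\big)=h_0w^b+\tfrac18e^\Phi\,\Pi\big[3\tau^b\FF-\FF\ttau^b\big]\,.
\end{equation}

Combining \eqref{S1} with \eqref{divB}, and using $2v-v^+=v^-$, gives
\begin{equation}
e^{-2\Phi}S_1=\tfrac12\nabla_a\big(e^{-2\Phi}B_1^{ab}v^+_b\big)-\tfrac12e^{-2\Phi}h_0\,w^av^+_a-\tfrac1{16}e^{-\Phi}\,\Pi\big[3\tau(v^+)\FF+\FF\ttau(v^-)\big]\,.
\end{equation}
Apply the exchange \eqref{swap}, together with $\tilde v\to-\tilde v$. This interchanges $v^+$ with $v^-$, and $\Pi[\tau_a\FF]$ with $\Pi[\FF\ttau_a]$. Therefore
\begin{equation}
e^{-2\Phi}S_2=\tfrac12\nabla_a\big(e^{-2\Phi}B_2^{ab}v^-_b\big)+\tfrac12e^{-2\Phi}h_0\,\tilde w^av^-_a-\tfrac1{16}e^{-\Phi}\,\Pi\big[\tau(v^+)\FF+3\FF\ttau(v^-)\big]\,.
\end{equation}
Since $w^av^+_a-\tilde w^av^-_a=\langle V_\xi,V\rangle$, the sum of the two equations is
\begin{equation}
2e^{-2\Phi}(S_1+S_2)=\nabla_a\mathcal J^a-e^{-2\Phi}h_0\langle V_\xi,V\rangle-\tfrac12e^{-\Phi}\,\Pi\big[\tau(v^+)\FF+\FF\ttau(v^-)\big]\,.
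\end{equation}
By \eqref{pairing}, this is \eqref{key}.

It remains to prove \eqref{RR}. Where $a_1\neq0$, the seven spinors $\tau_a\chi_1^2$ form an orthogonal basis of the complement of $\chi_1^2$. Expanding $\chi_1^1$ in this basis, and then exchanging the two spinors, gives
\begin{equation}
\tau(w)\chi_1^2=a_1\chi_1^1\,,\qquad\tau(w)\chi_1^1=-a_1\chi_1^2\,,\qquad|w|^2=a_1^2\,.
\end{equation}
These relations are trivial where $a_1=0$, and the same relations hold for $\chi_2^I$. Hence
\begin{equation}
\tau(w)\Pi+\Pi\,\ttau(\tilde w)=-2e^A\sum_I\chi_1^I\chi_2^{I\,T}\,.
\end{equation}
Equation \eqref{Ka} and its image give $\chi_1^{I\,T}\FF\chi_2^I=-4e^{-\Phi}m_1a_1=-4e^{-\Phi}m_2a_2$ for each $I$. Then \eqref{pairing} becomes
\begin{equation}
(\alpha_\xi,V_\xi\cdot f)=-8e^{A-2\Phi}(m_1a_1+m_2a_2)\vol_7=-e^{A-2\Phi}\big(16m+4h_0(a_1-a_2)\big)\vol_7\,.
\end{equation}
Finally, $\langle V_\xi,V_\xi\rangle=2(a_1^2-a_2^2)=4e^A(a_1-a_2)$. Adding $\langle V_\xi,V_\xi\rangle H_7$ cancels the $h_0$ term, which proves \eqref{RR}.

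\end{document}
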